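# Optimal-depth quantum circuits for loading Fourier series and analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many quantum algorithms begin by writing a function into the amplitudes of a register. The Fourier Series Loader of Moosa et al. does this exactly, without ancillas, for a $D$-dimensional Fourier series with $K=2^{D(m+1)}$ coefficients on $N=Dn$ qubits. It has depth $O(n+K)$ and $O(Dn^2+K)$ gates. We introduce the Parallel Fourier Series Loader (PFSL), which prepares the same state exactly, deterministically and without ancillas in depth $O(\log N+K/N)$. With $a$ ancillas the depth is $O(\log(NK)+K/(N+a))$, and we prove that this is optimal up to a constant factor for all $D$, $n$, $m$ and $a$. The same circuit has $O(K+N\log m\log\log m)$ gates, against a lower bound of $\Omega(K+N)$. The main new ingredient lets one frequency register control many rotations in parallel when no qubit is free to hold a copy of it. As an application, any analytic function on $[0,1]$, periodic or not, can be loaded on $n$ qubits with error $O(2^{-n})$ in depth $O(\log n)$ with no ancillas. For analytic functions of any fixed number $D$ of variables, the optimal depth at this error is $\Theta(\log n+n^D/(n+a))$.

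## I. Introduction

Quantum algorithms for linear systems, differential equations and Monte Carlo estimation take their input as the amplitudes of a quantum state, and they pay for preparing that state on every run. A general state of $N$ qubits needs $\Theta(2^N)$ gates and, without ancillas, depth $\Theta(2^N/N)$ [2, 3]. A useful loader must therefore exploit structure in the data.

One common kind of structure is a short Fourier series. For integers $D\ge1$ and $0\le m<n$, write $N=Dn$, $\ell=m+1$ and $K=2^{D\ell}$. Given coefficients with $\sum|c_{\mathbf p}|^2=1$, let

$$
f(\mathbf x)=\sum_{\mathbf p\in\{-2^m,\dots,2^m-1\}^D}c_{\mathbf p}\,e^{-2\pi i\,\mathbf p\cdot\mathbf x},
\qquad
|f\rangle=2^{-N/2}\sum_{\mathbf j\in\{0,\dots,2^n-1\}^D}f(\mathbf j/2^n)\,|\mathbf j\rangle. \tag{1}
$$

The Fourier Series Loader (FSL) of Moosa, Watts, Chen, Sarma and McMahon [1] prepares $|f\rangle$ in depth $O(n+K)$. It loads the coefficients and then applies an inverse quantum Fourier transform (QFT) to each $n$-qubit register. (Ref. [1] leaves the frequency $-2^m$ empty. We allow it, so that there are exactly $K$ coefficients.) In this work we show that the worst-case depth needed to prepare $|f\rangle$ exactly with $a$ ancillas is

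$$
\Theta\!\left(\log(NK)+\frac{K}{N+a}\right). \tag{2}
$$

For $a=0$ this equals $\Theta(\log N+K/N)$, because $\log K\le\log N+K/N$. We call the circuit that attains it the *Parallel Fourier Series Loader* (PFSL).

The PFSL has three steps. It first loads the coefficients on the $\ell$ most significant qubits of each register, using the other qubits as workspace. It then gives each of those other qubits a phase proportional to the stored frequency. Last, it applies an inverse QFT to only $\ell$ qubits of each register.

The difficulty lies in the second step, where all the rotations are controlled by the same $\ell$ qubits. The usual remedy is to copy the controls [5], but without ancillas every qubit that could hold a copy must itself be rotated. We instead *add* the frequency to blocks of qubits that are already occupied, and recover it from the change in their contents.

Thus a series with up to $N\log N$ terms can be loaded in depth $O(\log N)$ with no ancillas, measurements or approximation. In one dimension this is enough terms to represent any analytic function to the accuracy of the grid.

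Sec. II describes the method and its application to analytic functions. Sec. III states the matching lower bounds, and Sec. IV compares the PFSL with earlier work and lists open questions. The proofs are in the appendices.

## II. Methods

As in Ref. [1], circuits consist of arbitrary one- and two-qubit gates acting on any qubits. All qubits start in $|0\rangle$, ancillas must end in $|0\rangle$, and there are no measurements. Logarithms are base 2, and in cost estimates any logarithm smaller than 1 is read as 1. We write $\lambda=\log\ell\,\log\log\ell$.

**Result 1.** *For all $D\ge1$, $0\le m<n$ and $a\ge0$, every state (1) can be prepared exactly with at most $a$ ancillas by a circuit of depth $O(\log(NK)+K/(N+a))$ that has $O(K+N\lambda)$ gates. The implied constants are absolute.*

Consider first $D=1$. Split the register into its $\ell$ upper qubits and $L=n-\ell$ lower qubits, and store the frequency $p$ in the upper qubits as the nonnegative integer $k=p+2^m$. The circuit is as follows.

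1. Apply a unitary $U_c$ that prepares $\sum_pc_p\,|p+2^m\rangle_\ell\,|0\rangle_L$.
2. With $\theta=-2\pi/2^n$, apply a unitary $T$ satisfying
$$
T\,|k\rangle_\ell|0\rangle_L=|k\rangle_\ell\;2^{-L/2}\sum_{y=0}^{2^L-1}e^{i\theta ky}|y\rangle_L. \tag{3}
$$
3. Apply the inverse QFT to the upper qubits. Then undo the frequency shift with one layer of single-qubit phase gates.

This factorization is the quantum counterpart of pruning a fast Fourier transform with zero-padded input [4]. For $D>1$, one unitary $U_c$ loads all the coefficients, and steps 2 and 3 run on the $D$ registers in parallel.

### Implementation of $U_c$

Yuan and Zhang [3, Theorem 2] showed that, for any $a'\ge0$, any $q$-qubit state can be prepared exactly with $O(2^q)$ gates in depth $O(q+2^q/(q+a'))$, using $a'$ ancillas that start and end in $|0\rangle$. During step 1 the lower qubits are still empty, so we take $q=D\ell$ and $a'=N-D\ell+a$. This gives $O(K)$ gates and depth $O(\log K+K/(N+a))$.

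### Implementation of $T$

We claim that $T$ can be implemented without ancillas with

$$
\text{depth }O(\ell+\log L)\quad\text{and}\quad O\big((L+\ell^2)\lambda\big)\text{ gates}. \tag{4}
$$

To see the idea, take a block of $\ell+1$ qubits holding an arbitrary integer $z=2^\ell s+r$, where $s$ is the top bit. Add $k$ to it modulo $2^{\ell+1}$, and write the result as $2^\ell s'+r'$. The top bit changes exactly when $r+k$ produces a carry. Hence, over the integers,

$$
k=r'-r+2^\ell\,(s\oplus s'), \tag{5}
$$

whatever the value of $z$. A rotation by an angle proportional to $k$ can therefore be assembled from operations controlled by the block before and after the addition. We show that $k$ can be added to $B$ such blocks at once, in place, in depth $O(\ell+\log B)$. Half of the lower qubits can then serve as blocks for rotating the other half, after which the halves exchange roles.

This construction has the depth claimed in Eq. (4) but uses $O(\ell L)$ gates. To lower the count, we apply it to only about a fraction $1/\ell$ of the qubits. The others are prepared beforehand by fast integer multiplication, while empty qubits are still available as workspace. Appendix A gives the full derivation.

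Steps 2 and 3 do not depend on $f$ and have depth $O(m+\log n)$. Any cheaper $U_c$, for example one for sparse coefficients, can be substituted without changing them.

### Function Loading

We now turn to functions that are neither band-limited nor periodic. Fix $D$, $\rho>0$ and $C_0>1$. Let $\mathcal F$ be the class of functions that are holomorphic and bounded by $C_0$ on

$$
\mathcal U=\{\mathbf z\in\mathbb C^D:\ \operatorname{dist}(z_\nu,[0,1])<\rho\text{ for all }\nu\}
$$

and that satisfy $\int_{[0,1]^D}|f|^2\ge1$. After rescaling, every nonzero function that is analytic on the closed cube belongs to such a class. Here $|f\rangle$ denotes the normalized vector of samples $f(\mathbf j/2^n)$, and error means Euclidean distance. Following Ref. [7], we ask for error $O(2^{-n})$, the order of the discretization error.

**Result 2.** *For all sufficiently large $n$, all $a\ge0$ and all $f\in\mathcal F$, the state $|f\rangle$ can be prepared with error $O(2^{-n})$ and at most $a$ ancillas in depth*

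$$
O\!\left(\log n+\frac{n^D}{n+a}\right), \tag{6}
$$

*using $O(n^D+n\log\log n\log\log\log n)$ gates. The constants depend only on $D$, $\rho$ and $C_0$.*

In particular, logarithmic depth needs no ancillas when $D=1$, and $O(n^D/\log n)$ ancillas suffice in general.

Ref. [1] treats a non-periodic function by reflecting it, which generally creates a kink and makes the series converge slowly. We instead use a bounded series of period 2 that matches $f$ on the unit cube, and isolate the cube by a constant number of rounds of amplitude amplification. The details are in Appendix B.

## III. Optimality Results

**Result 3.** *(i) For all $D$, $n$, $m$ and $a$, exact preparation of the states (1) requires, in the worst case, depth $\Omega(\log(NK)+K/(N+a))$ and $\Omega(K+N)$ gates.*

*(ii) Fix $C>0$. For all sufficiently large $n$ and all $a$, preparing $|f\rangle$ with error $C2^{-n}$ requires, in the worst case over $f\in\mathcal F$, depth $\Omega(\log n+n^D/(n+a))$ and $\Omega(n^D)$ gates.*

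The logarithmic dependence on the number of qubits arises because a two-term series already correlates the most significant qubit with every other qubit. The remaining terms count degrees of freedom. Appendix C gives the proofs.

Results 1 and 2 are therefore optimal in depth for every number of ancillas. The gate count in Result 2 is also optimal when $D\ge2$. The gate count in Result 1 is optimal when $m$ is bounded or $K\ge N\lambda$. Otherwise $\ell=O(\log N)$, so it exceeds the lower bound by a factor of at most $O(\log\log N\log\log\log N)$.

## IV. Discussion

### A. Comparison with Previous Work

Table I compares exact loaders for the states (1), including versions of the FSL upgraded with other known subroutines.

| Method | Depth | Gates | Ancillas |
|---|---|---|---|
| FSL [1] | $O(n+K)$ | $O(K+Nn)$ | 0 |
| FSL with $U_c$ from [3] | $O(n+\log K+K/N)$ | $O(K+Nn)$ | 0 |
| The same with an exact parallel QFT [15] | as in Eq. (2) | $O(K)+D\,\mathrm{poly}(n)$ | at least $D\,\mathrm{poly}(n)$ |
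| FSL with the QFT of [16] | — | $O(K+N\log n)$ | $O(n\log n)$ |
| Linear combination of unitaries [13], postselected | — | $O(K+N\ell)$ | $O(\log K)$ |
| **PFSL** | $O(\log(NK)+K/(N+a))$ | $O(K+N\log\ell\log\log\ell)$ | any $a\ge0$ |
| Lower bound | $\Omega(\log(NK)+K/(N+a))$ | $\Omega(K+N)$ | $a$ |

*Table I. Costs of exactly loading a Fourier series. A dash marks a method included for its gate count.*

Moosa et al. suggested lowering the depth of the FSL with the approximate QFT of Cleve and Watrous [6]. That circuit has depth $O(\log n+\log\log(1/\epsilon))$ at error $\epsilon$, but it uses $O(n\log(n/\epsilon))$ qubits. It can be made exact with polynomially many ancillas [15].

The ancilla-free QFT of Kahanamoku-Meyer et al. [14] has depth $O(\log(n/\epsilon))$, which is linear in $n$ at $\epsilon=2^{-n}$. It is also accurate only on most inputs, and the exceptions involve long runs of equal bits, such as zero padding produces. Gate counts for the QFT have recently been reduced as well, to $O(n\log n)$ for the exact transform [16] and to linear for an approximate one [17]. Ref. [16] saves a further small power of $\log n$ if a recently announced multiplication algorithm carries over to circuits. The PFSL avoids the $n$-qubit QFT altogether, so its gate overhead per qubit depends only on $m$.

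Some of the gain over the FSL follows from standard techniques once the transform is pruned. With $a\ge N$, one can copy the frequency register and reach Eq. (2) directly. With $a=0$, treating one frequency bit at a time implements $T$ in depth $O(m\log n)$. For $D=1$ and $K=\Theta(n)$, the case needed for analytic functions, this is $O(\log^2n)$. Eq. (5) and the simultaneous addition replace the product $m\log n$ by the sum $m+\log n$, which makes the bound tight.

Among other function loaders, McArdle, Gilyén and Berta [19] use very few ancillas, but their depth grows at least linearly with the degree of the approximating polynomial. Claudon et al. [20] load a polynomial of degree $d$ in depth $O(d\log(1/\epsilon)\log n)$, with $O(n)$ ancillas and postselection. The closest work to Result 2 is that of Dixit and Nagy [7]. For fixed $D$ they load analytic functions with error $2^{-\Omega(n)}$ in depth $O(\sqrt{n\log n})$, using $2^{O(\sqrt{n\log n})}$ ancillas. Result 2 is much smaller in both depth and width. Their circuits, however, use only Clifford+$T$ gates, whereas ours use continuous rotations.

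Several ingredients come from earlier work. Computing with borrowed qubits goes back to Barenco et al. [21]. Cancelling unknown register contents by taking differences is the basic device of catalytic computation [22], and Ref. [23] uses catalytic qubits to reduce the depth of Clifford circuits. Producing a bilinear phase by integer multiplication follows Ref. [6], and compensating overflow bits by phase rotations appears in Ref. [18]. Fourier extension is a standard numerical technique that has also been used for block encodings [24], and the polynomial for $1/x$ in Appendix B is adapted from Ref. [25]. The lower bounds use standard light-cone, dimension [2] and metric-entropy [26] arguments. To our knowledge, the circuits of Appendices A.2–A.4 and the tight bounds (2) and (6) are new.

### B. Future Directions

We have not determined whether $O(K+N)$ gates always suffice for exact loading. The question resembles the open problem of whether the exact QFT has linear size, discussed in Ref. [16].

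Our bounds are asymptotic. The constants are not optimized, and we make no claim of an advantage at the register sizes of the experiments in Ref. [1]. It would be useful to locate the crossover point, and to find the optimal depth with restricted connectivity or a finite gate set.

## Data and code availability

This work is analytical. No experiments or simulations were performed, and no code was produced.

## Appendix A: Derivation of the Parallel Fourier Series Loader

### 1. Known circuits

We use five standard facts. The first four need no ancillas and hold on arbitrary input states.

**(F1)** One control bit $x$ can be XORed into $q$ targets $y_t$ with $O(q)$ gates in depth $O(\log q)$ [8, Lemma 1]. Since $2xy=x+y-(x\oplus y)$, the phase $\exp(ix\sum_t\alpha_ty_t)$ has the same asymptotic cost for any real $\alpha_t$.

**(F2)** A product of diagonal two-qubit gates, one for each pair drawn from disjoint sets of $q$ and $q'$ qubits, can be scheduled in $\max(q,q')$ layers.

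**(F3)** The exact QFT on $w$ qubits has $O(w^2)$ gates and depth $O(w)$. To add $v$ to a register modulo $2^w$, one can apply the QFT, multiply each basis state $|\hat z\rangle$ by $e^{2\pi iv\hat z/2^w}$, and invert the QFT [9].

**(F4)** One $w$-qubit register can be added to another modulo $2^w$ with $O(w\log w)$ gates in depth $O(\log^2w)$ [8]. The adder of Ref. [8] XORs its outgoing carry into a further qubit. We apply it to the lower $w-1$ bits, take that qubit to be the top bit of the target, and finish with a CNOT between the top bits.

**(F5)** Two $\ell$-bit integers can be multiplied by a Boolean circuit of fan-in two, size $O(\ell\lambda)$ and depth $O(\log\ell)$ [10]. Give each gate a fresh qubit, and copy each value by a CNOT tree as often as it is used. This yields a reversible circuit of depth $O(\log^2\ell)$. Applying phase gates to the product bits and reversing the computation, as in Ref. [6], implements $|k\rangle|y\rangle\mapsto e^{i\alpha ky}|k\rangle|y\rangle$ for any real $\alpha$. It uses $O(\ell\lambda)$ gates and $O(\ell\lambda)$ work qubits, which start and end in $|0\rangle$.

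Below, $k=\sum_{b=0}^{\ell-1}2^bk_b$ is the value of the frequency register and $w=\ell+1$. We check operator identities on computational basis states, which suffices by linearity.

### 2. Adding the frequency to many registers

We claim that, for $B\ge1$ registers of $w$ qubits each, the unitary

$$
A:\ |k\rangle|z_0,\dots,z_{B-1}\rangle\mapsto|k\rangle|z_0+k,\dots,z_{B-1}+k\rangle\pmod{2^w} \tag{A1}
$$

has an ancilla-free circuit of depth $O(\ell+\log B)$ with $O(B\ell^2)$ gates.

Regard a group of $g\le2\ell+1$ registers $z_0,\dots,z_{g-1}$ as a vector over $\mathbb Z/2^w\mathbb Z$. Let $\tau_v$ be translation by the vector $v$, and let $e_0=(1,0,\dots,0)$. Every invertible linear map $M$ satisfies

$$
M\tau_vM^{-1}=\tau_{Mv}. \tag{A2}
$$

Define such a map $G$ in $\lceil\log_2g\rceil$ rounds. In round $r=0,1,\dots$, add $z_j$ to $z_{j+2^r}$ for every $j<2^r$ with $j+2^r<g$. Then $Ge_0=(1,\dots,1)$, so $G\tau_{ke_0}G^{-1}$ adds $k$ to every register of the group. By (F4), $G$ has depth $O(\log^3\ell)$ and $O(g\ell\log\ell)$ gates.

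If $B\le\ell$, use a single group. By (F2) and (F3), $\tau_{ke_0}$ has depth $O(\ell)$ and $O(\ell^2)$ gates, and the claim follows.

If $B>\ell$, divide the registers into groups whose sizes lie between $\ell+1$ and $2\ell+1$. We must apply $\tau_{ke_0}$ to all groups at once. Let

$$
v=(0,\;k_0,\;2k_1,\;\dots,\;2^{\ell-1}k_{\ell-1},\;0,\dots,0).
$$

Each entry of $v$ depends on at most one bit of $k$. After a QFT on every register, the translation $\tau_v$ of all groups consists, for each $b$, of phases controlled by $k_b$ on the register $z_{b+1}$ of every group. Different values of $b$ involve disjoint qubits. By (F1) and (F3), we can therefore apply $\tau_{\pm v}$ to all groups in depth $O(\ell+\log B)$ with $O(B\ell^2)$ gates.

Next let $\Sigma$ be the linear map that adds $z_1+\dots+z_\ell$ to $z_0$ and fixes the other registers. To implement it, accumulate the sum into $z_1$ along a binary tree of in-place additions, add $z_1$ to $z_0$, and undo the tree. This takes depth $O(\log^3\ell)$ and $O(\ell^2\log\ell)$ gates per group. Since $\Sigma v-v=ke_0$, Eq. (A2) gives

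$$
G\,\big(\Sigma\,\tau_v\,\Sigma^{-1}\,\tau_{-v}\big)\,G^{-1}=\tau_{(k,\dots,k)}. \tag{A3}
$$

The maps $G$ and $\Sigma$ do not involve the frequency register, so they run on all groups in parallel. As $\log^3\ell=O(\ell)$, this proves the claim.

### 3. Parallel rotations without workspace

We claim that, for any real $\theta_1,\dots,\theta_L$, the unitary

$$
|k\rangle|y_1,\dots,y_L\rangle\mapsto\exp\Big(ik\sum_t\theta_ty_t\Big)\,|k\rangle|y_1,\dots,y_L\rangle \tag{A4}
$$

has an ancilla-free circuit of depth $O(\ell+\log L)$ with $O(\ell L)$ gates.

Form $B=\lfloor L/(2w)\rfloor$ disjoint pairs $(Y_j,Z_j)$ of $w$-qubit blocks. Fewer than $2w$ qubits are left over, and (F2) gives them their phases in depth $O(\ell)$. We show how to apply the phases of the qubits in the blocks $Y_j$. Repeating the construction with $Y_j$ and $Z_j$ exchanged then completes Eq. (A4).

Put $\sigma_t=(-1)^{y_t}$, so that $\theta_ty_t=\theta_t/2-\theta_t\sigma_t/2$. The terms $\theta_t/2$ contribute a phase linear in $k$, which takes one layer of single-qubit gates. What remains is

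$$
\exp\Big(ik\sum_j\Phi_j\Big),\qquad \Phi_j=-\tfrac12\sum_{t\in Y_j}\theta_t\sigma_t. \tag{A5}
$$

Flipping every bit of $Y_j$ changes $\Phi_j$ to $-\Phi_j$.

Let $A$ act on the blocks $Z_j$. Write the contents of $Z_j$ before and after $A$ as $2^\ell s_j+r_j$ and $2^\ell s_j'+r_j'$, with $0\le r_j,r_j'<2^\ell$. Since $k<2^\ell$, there is a carry bit $h_j$ such that

$$
r_j+k=r_j'+2^\ell h_j,\qquad s_j'=s_j\oplus h_j. \tag{A6}
$$

*The difference.* Let $\Delta$ be the diagonal unitary with phase $\exp(i\sum_jr_j\Phi_j)$, where $r_j$ is read from the current contents of $Z_j$. By (F2) it has depth $w$. The sequence $A^{-1}\Delta A\Delta^{-1}$ restores every basis state and multiplies it by

$$
\exp\Big(i\sum_j(r_j'-r_j)\Phi_j\Big). \tag{A7}
$$

*The carry.* Let $P$ XOR the current top bit of $Z_j$ into every qubit of $Y_j$, for all $j$. This takes depth at most $w$. The permutation $V=PAP$ XORs $s_j\oplus s_j'=h_j$ into every qubit of $Y_j$, so it changes $\Phi_j$ to $(-1)^{h_j}\Phi_j$. Let $E$ be the layer of single-qubit gates with phase $\exp(i2^{\ell-1}\sum_j\Phi_j)$. The sequence $EV^{-1}E^{-1}V$ restores every basis state and multiplies it by

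$$
\exp\Big(i2^{\ell-1}\sum_j\big(1-(-1)^{h_j}\big)\Phi_j\Big)=\exp\Big(i\sum_j2^\ell h_j\Phi_j\Big). \tag{A8}
$$

By Eq. (A6), the product of (A7) and (A8) is exactly (A5), whatever the blocks $Z_j$ contain. Counting both halves, we used $A^{\pm1}$ eight times, together with $O(\ell L)$ other gates in depth $O(\ell)$. Since $B\ell^2=O(\ell L)$, the claim follows.

### 4. Reducing the gate count

We now prove Eq. (4). Choose a multiple $W=O(\ell\lambda)$ of $\ell$ such that $W$ qubits can hold a copy of $k$ and the work qubits of (F5). Divide the $L$ empty qubits into $J=\lfloor L/W\rfloor$ *cells* of $W$ consecutive qubits, leaving fewer than $W$ over. Call a cell *live* if it holds $k$ in its first $\ell$ qubits and zeros elsewhere.

First, make all cells live using $\ell$ parallel instances of (F1). This takes depth $O(\log L)$ and $O(L)$ gates.

Second, perform $\lceil\log_2\ell\rceil$ rounds. In each round, pair up the live cells, leaving at most one unpaired. In each pair, the first cell erases the copy of $k$ in the second with $\ell$ CNOT gates, and we apply Hadamard gates to all qubits of the second cell. That cell consists of $W/\ell$ digits $y^{(r)}$ of $y=\sum_r2^{r\ell}y^{(r)}$. For each digit in turn, apply $\exp(i\theta2^{r\ell}ky^{(r)})$ by (F5), with the first cell supplying $k$ and the work qubits. The second cell is now in the state required by Eq. (3), and the first is still live.

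Each round has depth $O(\lambda\log^2\ell)$, so all rounds together have depth $O(\lambda\log^3\ell)=O(\ell)$. At most $L/\ell$ digits are treated, each once, for a total of $O(L\lambda)$ gates.

Third, erase the copies of $k$ in the remaining live cells using (F1). There are at most $J/\ell+1$ such cells, so the number of qubits still in $|0\rangle$ is $L'\le L/\ell+2W$. Apply Hadamard gates to these qubits. Then apply Eq. (A4) to them alone, with angle $2^t\theta$ for the qubit of binary weight $2^t$. This takes depth $O(\ell+\log L)$ and $O(\ell L')=O(L+\ell^2\lambda)$ gates.

Every lower qubit of weight $2^t$ is now in the state $(|0\rangle+e^{i\theta2^tk}|1\rangle)/\sqrt2$, with no additional $k$-dependent phase. This is Eq. (3), at the cost stated in Eq. (4).

### 5. Series of one and several variables

Follow a basis state $|k\rangle_\ell|0\rangle_L$, with $k=p+2^m$, through steps 2 and 3. If $L=0$, step 2 is omitted. After $T$ and the inverse QFT on the upper qubits, the state is

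$$
2^{-n/2}\sum_{u=0}^{2^\ell-1}\sum_{y=0}^{2^L-1}e^{-2\pi ik(u/2^\ell+y/2^n)}|u\rangle|y\rangle
=2^{-n/2}\sum_{j=0}^{2^n-1}e^{-2\pi ikj/2^n}|j\rangle,
$$

where $j=2^Lu+y$. The last layer multiplies $|j\rangle$ by $e^{2\pi i2^mj/2^n}$, which factorizes over the bits of $j$. The result is

$$
|\phi_p\rangle=2^{-n/2}\sum_je^{-2\pi ipj/2^n}|j\rangle.
$$

For general $D$, the unitary $U_c$ prepares $\sum_{\mathbf p}c_{\mathbf p}\bigotimes_\nu|p_\nu+2^m\rangle_\ell|0\rangle_L$. By linearity, steps 2 and 3 turn this into $\sum_{\mathbf p}c_{\mathbf p}\bigotimes_\nu|\phi_{p_\nu}\rangle=|f\rangle$.

The total depth is $O(\log K+K/(N+a))+O(\ell+\log n)$, and the gate count is $O(K)+O(D(n+\ell^2)\lambda)$. Since $\ell\le\log K$ and $D\ell^2\lambda=O(\log^3K)=O(K)$, Result 1 follows.

## Appendix B: Error analysis for analytic functions

All constants in this appendix depend only on $D$, $\rho$ and $C_0$. Cauchy's estimates give a common Lipschitz constant on the cube for all $f\in\mathcal F$. Hence the mean of $|f|^2$ over a sufficiently fine uniform grid is at least $1/2$.

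### 1. A bounded Fourier extension

We claim that for every $f\in\mathcal F$ and every integer $q\ge1$ there is a trigonometric polynomial $\tilde f$, of period 2 and degree at most $2q$ in each variable, such that

$$
\sup_{\mathbb R^D}|\tilde f|=O(1),\qquad\sup_{[0,1]^D}|\tilde f-f|=O(e^{-\kappa q}) \tag{B1}
$$

for a constant $\kappa>0$.

Put $\omega=e^{-i\pi x}$, which maps $[0,1]$ onto the lower unit half-circle $\Gamma$. Using the logarithm with argument in $(-3\pi/2,\pi/2)$, define

$$
F(\omega_1,\dots,\omega_D)=f\big(\tfrac i\pi\ln\omega_1,\dots,\tfrac i\pi\ln\omega_D\big).
$$

For a small enough constant $\delta<1/2$, the function $F$ is holomorphic and bounded by $C_0$ near the product of $D$ copies of the closed $\delta$-neighborhood of $\Gamma$. Let $\gamma$ be the boundary of that neighborhood. For $\mathbf x\in[0,1]^D$, Cauchy's formula gives

$$
f(\mathbf x)=\frac1{(2\pi i)^D}\oint_{\gamma^D}F(\boldsymbol\zeta)\prod_{\nu=1}^D\frac{d\zeta_\nu}{\zeta_\nu-\omega_\nu}. \tag{B2}
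$$

It remains to approximate the kernel $1/(\zeta-\omega)$.

We first build a window. Let $\eta=\delta/(4\pi)$ and

$$
\chi(x)=\frac{\int_{-\eta}^{1+\eta}\cos^{2q}\!\big(\pi(x-t)/2\big)\,dt}{\int_{-1}^{1}\cos^{2q}(\pi t/2)\,dt},
\qquad \xi=(2q+1)\cos^{2q}(\pi\eta/2).
$$

Then $\chi$ is a trigonometric polynomial of period 2 and degree at most $q$, with $0\le\chi\le1$. The denominator equals $2\binom{2q}{q}4^{-q}\ge2/(2q+1)$, so the region $\eta\le|t|\le1$ contributes at most a fraction $\xi$ of it. Hence $\chi\ge1-\xi$ on $[0,1]$, and $\chi\le\xi$ at distance at least $2\eta$ from $[0,1]+2\mathbb Z$.

For $\zeta\in\gamma$ and real $x$ we have $|\zeta-\omega|\le3$. Define

$$
Q(\zeta,x)=\chi(x)\,\frac{\overline{\zeta-\omega}}{9}\sum_{r=0}^{q-1}\Big(1-\frac{|\zeta-\omega|^2}{9}\Big)^r
=\chi(x)\,\frac{1-(1-|\zeta-\omega|^2/9)^q}{\zeta-\omega}, \tag{B3}
$$

where the second form holds for $\zeta\ne\omega$. Since $\bar\omega=\omega^{-1}$, the first form shows that $Q$ is a trigonometric polynomial in $x$ of degree at most $2q$. It satisfies three bounds.

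- If $x$ is within $2\eta$ of $[0,1]+2\mathbb Z$, then $|\zeta-\omega|\ge\delta-2\pi\eta=\delta/2$, so $|Q|\le2/\delta$.
- For all other $x$, the first form gives $|Q|\le\xi q/3=O(1)$.
- If $x\in[0,1]$, then $|Q-1/(\zeta-\omega)|\le\big(\xi+(1-\delta^2/9)^q\big)/\delta$, which decays exponentially in $q$.

Define $\tilde f$ by replacing each factor $1/(\zeta_\nu-\omega_\nu)$ in Eq. (B2) with $Q(\zeta_\nu,x_\nu)$. The first two bounds show that $\tilde f$ is bounded. Replacing the $D$ factors one at a time and using the third bound gives the error estimate in Eq. (B1).

### 2. Loading the extension

Choose $q=\Theta(n)$ so that the error in Eq. (B1) is at most $2^{-n}$, and set $n'=n-4$. Reserve the four least significant qubits of each register as spares. Attach one spare to each of the remaining $n'$-qubit registers as a new most significant bit.

The samples $\tilde f(\mathbf j/2^{n'})$ with $0\le j_\nu<2^{n'+1}$ cover one period in each variable. After normalization they form a state (1) with $n'+1$ qubits per variable, where $2^m$ is the least power of two exceeding $2q$. Thus $K=\Theta(n^D)$, and $m<n'+1$ for large $n$. Result 1, applied with $\min(a,n^D)$ ancillas, gives a circuit $U$ for this state within the bounds of Result 2.

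Consider the component in which all $D$ attached bits are zero. It is proportional to the vector of samples of $\tilde f$ on $[0,1)^D$. Its probability is bounded below by a positive constant, because the mean of $|\tilde f|^2$ on that grid is at least $1/2-o(1)$ and $\tilde f$ is bounded everywhere.

When this probability is known, exact amplitude amplification [11, Sec. 2.1] produces the normalized component with certainty. It uses one extra qubit and a constant number of applications of $U$, $U^\dagger$ and two reflections. One reflection acts on $D+1$ qubits. The other reflects about the all-zero state of the $O(n^D)$ qubits involved, including the ancillas. It is a multi-controlled gate, and so has linear size and depth $O(\log n)$ given two borrowed qubits [12, Sec. 5.4]. In total we need $D+3\le4D$ spares. They all end in known basis states, and the ancillas end in $|0\rangle$.

Finally, put every spare in the state $|+\rangle$. The amplitude of $|\mathbf j\rangle$ is now proportional to $v_{\mathbf j}=\tilde f(\lfloor\mathbf j/16\rfloor/2^{n'})$. By Eq. (B1) and the Lipschitz bound, $v_{\mathbf j}$ differs from $u_{\mathbf j}=f(\mathbf j/2^n)$ by $O(2^{-n})$. Since $\|u\|^2\ge2^N/2$,

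$$
\left\|\frac{u}{\|u\|}-\frac{v}{\|v\|}\right\|\le\frac{2\|u-v\|}{\|u\|}=O(2^{-n}).
$$

This proves Result 2.

## Appendix C: Lower bounds

### 1. Light cones

For $\beta>0$, take $f(\mathbf x)\propto1+\beta e^{2\pi i(x_1+\dots+x_D)}$. This has the form (1) for every $m\ge0$. With proportionality constant 1, it also lies in $\mathcal F$ when $\beta$ is a small enough constant. Its state is

$$
|f\rangle=\sqrt{w_0}\,|+\rangle^{\otimes N}+\sqrt{w_1}\,|\phi_{-1}\rangle^{\otimes D},
\qquad w_0=\frac1{1+\beta^2},\quad w_1=1-w_0.
$$

In $|\phi_{-1}\rangle$, the $b$-th most significant qubit is in the state $(|0\rangle+e^{2\pi i/2^b}|1\rangle)/\sqrt2$, which is $|-\rangle$ for $b=1$.

Let $u$ be the most significant qubit of the first register, and let $v\ne u$ be the $b$-th most significant qubit of any register. Since $\langle+|-\rangle=\langle+|X|-\rangle=0$, cross terms do not contribute to the expectations of $X_u$, $X_v$ or $X_uX_v$. Therefore

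$$
\langle X_uX_v\rangle-\langle X_u\rangle\langle X_v\rangle
=4w_0w_1\sin^2(\pi/2^b)\ge16\,w_0w_1\,4^{-b}. \tag{C1}
$$

In a circuit of depth $d$, each output depends on at most $2^d$ inputs, and each input influences at most $2^d$ outputs. Thus at most $4^d$ outputs, including $u$ itself, share an input with $u$. All other outputs are uncorrelated with $u$, because the initial state is a product state. Exact preparation therefore requires

$$
4^d\ge N. \tag{C2}
$$

An error $\epsilon$ changes the left side of Eq. (C1) by at most $6\epsilon$. For $\epsilon=C2^{-n}$, the covariance remains nonzero for all $b\le n/2-O(1)$. Hence $d=\Omega(\log n)$ in the setting of Result 3(ii).

### 2. Counting parameters

The density matrices of the states (1) form a manifold of real dimension $2K-2\ge K$. For a fixed layout of at most $S$ gates, the reduced state of the $N$ output qubits is a smooth function on a manifold of dimension at most $16S$. There are finitely many layouts, and a finite union of smooth images of lower-dimensional manifolds cannot cover the target manifold. So if $S$ gates suffice for every target, then $16S\ge K$. The constant function also requires a gate on each of the $N$ qubits. Together these give the gate bound $\Omega(K+N)$.

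Now suppose that depth $d\ge1$ suffices for every target. Deleting the gates outside the backward light cone of the outputs does not change their reduced state. The number of remaining gates is at most $d(N+a)$, and also at most $N(1+2+\dots+2^{d-1})$. Hence

$$
d\ge\frac{K}{16(N+a)},\qquad K\le16N2^d.
$$

The second inequality and Eq. (C2) give $NK\le16\cdot2^{5d}$, so $d=\Omega(\log(NK))$. This proves Result 3(i).

### 3. Counting analytic functions

Let $\epsilon=C2^{-n}$ and $\Lambda=\{1,\dots,\lfloor\alpha n\rfloor\}^D$, where $\alpha>0$ is a constant with $2\pi\rho D\alpha\le(\ln2)/4$. Consider

$$
f_c(\mathbf x)=1+\sum_{\mathbf p\in\Lambda}c_{\mathbf p}e^{-2\pi i\mathbf p\cdot\mathbf x},\qquad\|c\|\le2^{-n/2}.
$$

On $\mathcal U$ we have $|f_c-1|\le|\Lambda|^{1/2}2^{-n/4}$, which tends to zero. Also $\int|f_c|^2\ge1$. Thus $f_c\in\mathcal F$ for large $n$.

The components of $|f_c\rangle$ along the Fourier states indexed by $\Lambda$ form the vector $v=c/\sqrt{1+\|c\|^2}$. The inverse map $v\mapsto v/\sqrt{1-\|v\|^2}$ is 2-Lipschitz on $\|v\|\le1/2$. Therefore $\||f_c\rangle-|f_{c'}\rangle\|\ge\|c-c'\|/2$.

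By comparing volumes, the ball of allowed $c$ contains at least

$$
\big(2^{-n/2}/(10\epsilon)\big)^{2|\Lambda|}=2^{\Omega(n^{D+1})}
$$

points at mutual distance at least $10\epsilon$. The corresponding states are at mutual distance at least $5\epsilon$.

Suppose that each of these states can be prepared with error $\epsilon$ using at most $S$ gates. We may assume $1\le S\le n^D$. After relabeling ancillas, we may also assume that all the circuits act on the same set of at most $N+2S$ qubits. Replace every gate by an element of an $(\epsilon/S)$-net of $U(4)$ in operator norm, which has $O((S/\epsilon)^{16})$ elements. This moves each output by at most $\epsilon$ and leaves only $2^{O(nS)}$ possible circuits.

Each target is within $2\epsilon$ of the output of one of these circuits, and no output is that close to two targets. Hence $nS=\Omega(n^{D+1})$, so $S=\Omega(n^D)$. A circuit of depth $d$ has at most $d(N+a)$ gates, which gives $d=\Omega(n^D/(n+a))$. Together with Appendix C.1, this proves Result 3(ii).
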